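\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EP}{\hat{\mathcal{E}}'(\R)}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Interpolation in $\EP$: a short proof]
{A Short Proof of the Geometric Characterization of Interpolation in $\EP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Massaneda, Ortega-Cerd\`a and
Ouna\"{\i}es on interpolation by Fourier transforms of compactly supported
distributions and Beurling ultradistributions. Sufficiency follows from one
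explicit subharmonic function and one application of H\"ormander's estimate.
\end{abstract}

\maketitle

\section{Introduction}

Given a function $p\geq 0$ on $\C$, let $A_p$ be the algebra of entire
functions $f$ satisfying $\log|f|\leq A+Bp$ for some $A,B>0$. By the
Paley--Wiener--Schwartz theorem, the choice
\[
p(z)=|\Im z|+\log(1+|z|^2)
\]
gives $\EP$, the Fourier transforms of the compactly supported distributions
on the line. Replacing the logarithm by a more general subadditive function
$\omega(|z|)$ leads to the ultradistributions of Beurling and Bj\"orck
\cite{Bj}. Interpolation in these algebras governs the expansion of solutions
of convolution equations in series of exponentials; see \cite[Chapter 6]{BG}.

Ehrenpreis and Malliavin \cite{EM}, and later Squires \cite{Sq}, found a
density condition that every interpolating variety for $\EP$ must satisfy.
Massaneda, Ortega-Cerd\`a and Ouna\"{\i}es \cite{MOO} added a condition of
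Carleson type and proved that the two together characterize interpolation, for
every Beurling weight (Theorem~\ref{main} below).

The difficult half is the sufficiency. In \cite{MOO} the variety is cut into
three parts, and three interpolation problems are solved. The part near $\R$
is treated with the $\bar\partial$-equation, after regularizing $p$ so that
its Laplacian is bounded below in a region around the axis. The two outer parts
require the analytic criterion of Berenstein and Li \cite{BL} and a multiplier
of Ortega-Cerd\`a and Seip \cite{OS}. The parts are then reassembled by a
theorem of Ouna\"{\i}es on unions \cite{Ou1}. The same route through
multipliers and unions is taken in \cite{MO} for the Bernstein algebra.

Here we treat the whole variety at once, with no analytic criterion,
multiplier or union theorem. To each point we attach an elementary function
with a logarithmic pole there, whose Laplacian has its negative part on $\R$.
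The two geometric conditions bound the total density of these negative parts,
so that adding a multiple of $|\Im z|$ makes the sum subharmonic. Beyond
textbook analysis, the only result we quote is H\"ormander's $L^2$ estimate.

Several ingredients are not new. The use of singular weights goes back to
Bombieri \cite{Bo}, and in interpolation problems to \cite{BO,HM}. The
reduction to the construction of one subharmonic function is formulated by
Ouna\"{\i}es in \cite{Ou2}, and we follow it. For points far from $\R$ we use
the Green function of a half-plane extended by zero, whose Laplacian was
computed in \cite{MOO} in order to produce the multiplier. The proof of
necessity is essentially that of \cite{MOO}, with the auxiliary facts proved.
Our contribution is the compactly supported function \eqref{near} for points
close to $\R$, which allows all the points to be placed in the same weight.

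Section 2 contains the statement and a lemma on the weight. Necessity is proved
in Section 3 and sufficiency in Section 4.

As for notation, $z=x+iy$ throughout, $dm$ is area measure, and $dx$ is length
on $\R$, regarded as a measure in $\C$. Laplacians are distributional. We write
$a\lesssim b$ for $a\leq Cb$, and $a\simeq b$ for a two-sided estimate, with
constants that do not depend on the points involved.

\section{Preliminaries}

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and
subadditive, with $\omega(0)=0$, and assume
\[
\text{(W1)}\quad \log(1+t)\lesssim\omega(t)\ \text{ for } t>1,
\qquad\qquad
\text{(W2)}\quad \int_0^\infty\frac{\omega(t)}{1+t^2}\,dt<\infty .
\]
The associated \emph{Beurling weight} is $p(z)=|\Im z|+\omega(|z|)$. A
\emph{variety} $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ consists of a set
$\Lambda\subset\C$ without finite accumulation points and of integers
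$m_\lambda\geq1$.

\begin{definition}
The variety $X$ is \emph{$A_p$-interpolating} if, whenever the numbers
$v_\lambda^l$ ($\lambda\in\Lambda$, $0\leq l<m_\lambda$) satisfy
\begin{equation}\label{data}
\sum_{l<m_\lambda}|v_\lambda^l|\lesssim e^{\alpha p(\lambda)}
\end{equation}
for some $\alpha>0$, there is $f\in A_p$ such that
$f^{(l)}(\lambda)/l!=v_\lambda^l$ for all $\lambda$ and $l$.
\end{definition}

The integrated counting function of $X$ at a point $\lambda\in\Lambda$ is
\[
N(\lambda,r)=m_\lambda\log r+
\sum_{\mu\in\Lambda\setminus\{\lambda\}}m_\mu\log^+\frac r{|\lambda-\mu|}.
\]

\begin{theorem}[\cite{MOO}]\label{main}
The following two conditions, taken together, are necessary and sufficient for
$X$ to be $A_p$-interpolating:
\begin{itemize}
\item[(a)] $N(\lambda,p(\lambda))\lesssim p(\lambda)$ for $\lambda\in\Lambda$;
\item[(b)] $\displaystyle\sup_{x\in\R}\
\sum_{\lambda:\,|\Im\lambda|>\omega(|\lambda|)}
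m_\lambda\frac{|\Im\lambda|}{|x-\lambda|^2}<\infty$.
\end{itemize}
\end{theorem}

\emph{From now on we replace $\omega$ by $\max(\omega,2)$}, which is still
subadditive. This changes $p$ only on a bounded set, so it affects neither
$A_p$ nor \eqref{data}. In (a) and (b) it affects only finitely many points,
which do not matter. The proof also covers $\omega(t)=\log(1+t^2)$: this
function is not quite subadditive, but $\max(\omega,2)$ is, because
$\omega(2t)\leq\omega(t)+2$.

We shall use that $|\omega(s)-\omega(t)|\leq\omega(|s-t|)$, and that
$\omega(t)=o(t)$, since $\omega(t)/t\leq\int_t^\infty\omega(s)s^{-2}ds$. As
$p\geq2$ and $p(w)\leq p(z)+p(w-z)\leq p(z)+C(1+|w-z|)$, we have
\begin{equation}\label{slow}
p(w)\lesssim p(z)\quad\text{if } |w-z|\leq p(z),
\qquad
p(w)\simeq p(z)\quad\text{if } |w-z|\leq1 .
\end{equation}
Recall also the jump formula: if $g$ is harmonic near the closed upper
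half-plane, then
\begin{equation}\label{jump}
\Delta\bigl[g(x+i|y|)\bigr]=2\,\partial_yg(x)\,dx .
\end{equation}

The next lemma serves in both halves of the proof. It rests on a standard
estimate of Poisson integrals (compare \cite[Lemma 1.3.11]{Bj}).

\begin{lemma}\label{H}
There is a continuous function $H$ on $\C$, harmonic off $\R$, such that
$p\leq H\lesssim p$ and $\Delta H\geq dx$.
\end{lemma}

\begin{proof}
Let $h$ be the Poisson integral of $\omega(|t|)$ in the upper half-plane, and
put $Y=1+|y|$. By subadditivity and (W2),
\[
|h(x+iY)-\omega(|z|)|
\leq\frac1\pi\int_\R\frac{\bigl|\omega(|x+Ys|)-\omega(|z|)\bigr|}{1+s^2}\,ds
\leq\frac1\pi\int_\R\frac{2Y\omega(1+|s|)}{1+s^2}\,ds\lesssim Y .
\]
Since $(s^2-1)/(1+s^2)^2$ has integral zero,
\[
|\partial_yh(x+i)|=\frac1\pi\Bigl|\int_\R
\bigl(\omega(|x+s|)-\omega(|x|)\bigr)\frac{s^2-1}{(1+s^2)^2}\,ds\Bigr|
\leq\frac1\pi\int_\R\frac{\omega(|s|)}{1+s^2}\,ds .
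\]
By \eqref{jump}, $H(z)=h(x+iY)+KY$ has the required properties when $K$ is
large.
\end{proof}

Finally, we state H\"ormander's estimate \cite[Theorem 4.4.2]{Ho} in one
variable.

\begin{theoremA}
Let $\psi\not\equiv-\infty$ be subharmonic in $\C$, and let $g$ be a smooth
function with $\int_\C|g|^2e^{-2\psi}dm<\infty$. Then $\bar\partial u=g$ has a
solution $u\in L^2_{\mathrm{loc}}(\C)$ with
\[
\int_\C\frac{|u|^2e^{-2\psi}}{(1+|z|^2)^2}\,dm<\infty .
\]
\end{theoremA}

\section{Necessary conditions}

Assume that $X$ is $A_p$-interpolating. We begin with the usual category
argument (compare \cite[Lemma 2.2.6]{BG}).

\begin{lemma}\label{baire}
There is $M>0$ such that all data with
$\|v\|:=\sup_\lambda\sum_l|v_\lambda^l|\leq1$ are interpolated by an entire
function $f$ with $|f|\leq e^{Mp}$.
\end{lemma}

\begin{proof}
In the Banach space of data with $\|v\|<\infty$, let $E_n$ be the set of those
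interpolated by some entire $f$ with $|f|\leq e^{np}$. These sets cover the
space, are convex and symmetric, and are closed by Montel's theorem. By Baire's
theorem one of them contains a ball centered at $0$. Now rescale, using
$p\geq2$ to absorb the constant.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Fix $\lambda\in\Lambda$, and let $f$ be given by Lemma~\ref{baire} for
$v_\lambda^{m_\lambda-1}=1$ and all other values zero. Jensen's formula in the
disk of center $\lambda$ and radius $r=p(\lambda)$, together with
\eqref{slow}, gives
\[
N(\lambda,r)-\log r\leq\max_{|z-\lambda|=r}\log|f(z)|\lesssim r . \qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
By symmetry it suffices to consider
$\Lambda_+=\{\lambda\in\Lambda:\Im\lambda>\omega(|\lambda|)\}$, which we may
assume nonempty. Fix $\lambda\in\Lambda_+$, and let $f$ be given by
Lemma~\ref{baire} for $v_\lambda^0=1$ and all other values zero. In the upper
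half-plane, $|f|e^{-MH}$ is the modulus of a holomorphic function bounded by
$1$. It is therefore at most the modulus of the Blaschke product formed with
any part of its zeros. Evaluating at $\lambda$ and using $-\log(1-t)\geq t$,
we get
\[
MH(\lambda)\geq\sum_{\mu\in\Lambda_+\setminus\{\lambda\}}
m_\mu\log\Bigl|\frac{\lambda-\bar\mu}{\lambda-\mu}\Bigr|
\geq\sum_{\mu\in\Lambda_+\setminus\{\lambda\}}
m_\mu\frac{2\Im\lambda\,\Im\mu}{|\lambda-\bar\mu|^2}.
\]
Here $H(\lambda)\lesssim p(\lambda)\leq2\Im\lambda$. Also
$m_\lambda\lesssim\Im\lambda$ by (a), so we may restore the term $\mu=\lambda$:
\[
\sum_{\mu\in\Lambda_+}m_\mu\frac{\Im\mu}{|\lambda-\bar\mu|^2}\leq C .
\]
Given $x\in\R$, apply this to a point $\lambda\in\Lambda_+$ nearest to $x$.
Then $|\lambda-\bar\mu|\leq|\lambda-x|+|x-\mu|\leq2|x-\mu|$ for all
$\mu\in\Lambda_+$, and (b) follows.
\end{proof}

\section{Sufficient conditions}

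Assume (a) and (b). Let
$\Lambda_0=\{\lambda\in\Lambda:|\Im\lambda|\leq\omega(|\lambda|)\}$ and
$\Lambda_1=\Lambda\setminus\Lambda_0$. For $\lambda\in\Lambda$ set
\[
r_\lambda=\max\bigl(|\Im\lambda|,\omega(|\lambda|)\bigr),\qquad
\delta_\lambda=\tfrac12\min\bigl(1,\dist(\lambda,\Lambda\setminus\{\lambda\})\bigr).
\]
Then $p(\lambda)/2\leq r_\lambda\leq p(\lambda)$, and the disks
$D(\lambda,\delta_\lambda)$ are disjoint. We also write
\[
C_\lambda=\{z:\delta_\lambda/2\leq|z-\lambda|\leq\delta_\lambda\},\qquad
\Lambda_0(z)=\{\lambda\in\Lambda_0:|z-\lambda|\leq10r_\lambda\}.
\]
Condition (a) has the following consequences.

\begin{lemma}\label{count}
\begin{itemize}
\item[(i)] $m_\lambda\log(p(\lambda)/\delta_\lambda)\lesssim p(\lambda)$ for
$\lambda\in\Lambda$.
\item[(ii)] For every $z\in\C$ we have $r_\lambda\simeq\omega(|z|)$ when
$\lambda\in\Lambda_0(z)$, and
$\sum_{\lambda\in\Lambda_0(z)}m_\lambda\lesssim\omega(|z|)$.
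\end{itemize}
\end{lemma}

\begin{proof}
(i) First, $m_\lambda\log(2p(\lambda))\leq2N(\lambda,p(\lambda))\lesssim
p(\lambda)$. If $2\delta_\lambda<1$, then $2\delta_\lambda=|\lambda-\mu|$ for
some $\mu\in\Lambda$, and
$m_\lambda\log(1/(2\delta_\lambda))\leq N(\mu,p(\mu))\lesssim p(\mu)\lesssim
p(\lambda)$. Add the two estimates.

(ii) For $\lambda\in\Lambda_0(z)$ we have $r_\lambda=\omega(|\lambda|)$, so
$|\omega(|z|)-r_\lambda|\leq\omega(10r_\lambda)\leq r_\lambda/2+C$. As
$\omega\geq2$, this gives $r_\lambda\simeq\omega(|z|)$. Hence $\Lambda_0(z)$
lies in $D(z,C\omega(|z|))$, and can be covered by a bounded number of squares,
each contained in $D(\lambda,p(\lambda)/2)$ for some $\lambda\in\Lambda_0(z)$.
The total multiplicity in such a disk is at most
$N(\lambda,p(\lambda))/\log2\lesssim p(\lambda)\lesssim\omega(|z|)$.
\end{proof}

\subsection{The singular weight}
For $\lambda\in\Lambda$ let
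\[
d_\lambda(z)=\bigl|x-\Re\lambda+i(|y|+r_\lambda)\bigr| .
\]
This is the larger of the distances from $z$ to the points
$\Re\lambda\pm ir_\lambda$. Since $\lambda$ lies on the segment joining them,
\begin{equation}\label{d}
\max(r_\lambda,|z-\lambda|)\leq d_\lambda(z)\leq|z-\lambda|+2r_\lambda .
\end{equation}
The function $\log d_\lambda$ is subharmonic, and by \eqref{jump}
\begin{equation}\label{lapd}
\Delta\log d_\lambda=\frac{2r_\lambda}{(x-\Re\lambda)^2+r_\lambda^2}\,dx .
\end{equation}
For $\lambda\in\Lambda_1$ define
\[
s_\lambda(z)=\log\frac{|z-\lambda|}{d_\lambda(z)},
\]
which is minus the Green function of the half-plane containing $\lambda$,
extended by zero. For $\lambda\in\Lambda_0$ define instead
\begin{equation}\label{near}
s_\lambda(z)=
\begin{cases}
\displaystyle\log\frac{10r_\lambda|z-\lambda|}{d_\lambda(z)^2}
&\text{if } |z-\lambda|\leq r_\lambda,\\[3mm]
\displaystyle\log^+\frac{10r_\lambda|z-\lambda|}{d_\lambda(z)^2}
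&\text{if } |z-\lambda|>r_\lambda .
\end{cases}
\end{equation}
The extra factor $10r_\lambda/d_\lambda$ makes the logarithm positive on the
circle $|z-\lambda|=r_\lambda$ and negative far away. Its tail can thus be
removed by taking a maximum.

\begin{lemma}\label{blocks}
Each $s_\lambda$ is the sum of $\log|z-\lambda|$ and a continuous function, and
\begin{equation}\label{low}
-s_\lambda(z)\leq\log\Bigl(1+\frac{2r_\lambda}{|z-\lambda|}\Bigr).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\lambda\in\Lambda_1$, then
$\displaystyle 0\leq-s_\lambda(z)\leq\frac{2|y|\,|\Im\lambda|}{|z-\lambda|^2}$
and
$\displaystyle\Delta s_\lambda\geq-\frac{2|\Im\lambda|}{|x-\lambda|^2}\,dx$.
\item[(ii)] If $\lambda\in\Lambda_0$, then $s_\lambda\leq\log10$,
$s_\lambda(z)=0$ for $|z-\lambda|\geq10r_\lambda$, and
\[
\Delta s_\lambda\geq-\frac4{r_\lambda}\,
\mathbf 1_{\{|x-\lambda|\leq10r_\lambda\}}\,dx .
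\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda_1$ we have $r_\lambda=|\Im\lambda|$ and
$d_\lambda(z)^2\leq|z-\lambda|^2+4|y||\Im\lambda|$. All the assertions follow
from this, \eqref{d} and \eqref{lapd}.

Let $\lambda\in\Lambda_0$. On the disk $|z-\lambda|\leq r_\lambda$ we have
$d_\lambda\leq3r_\lambda$. Hence $s_\lambda\geq\log(|z-\lambda|/d_\lambda)$
there. The same inequality is trivial outside the disk, and \eqref{low}
follows from \eqref{d}. The upper bound and the vanishing in (ii) come from the
first inequality in \eqref{d}.

On the circle $|z-\lambda|=r_\lambda$ the quotient in \eqref{near} is at least
$10/9$, so the two formulas agree near it. Thus $s_\lambda+2\log d_\lambda$
equals $\log(10r_\lambda|z-\lambda|)$ in a neighborhood of the closed disk, and
equals
\[
\max\bigl(\log(10r_\lambda|z-\lambda|),\,2\log d_\lambda\bigr)
\]
outside the disk. It is therefore subharmonic in $\C$, and \eqref{lapd} gives
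$\Delta s_\lambda\geq-(4/r_\lambda)\,dx$. Finally, $\Delta s_\lambda=0$ in
$|z-\lambda|>10r_\lambda$.
\end{proof}

Now put
\[
S=\sum_{\lambda\in\Lambda}m_\lambda s_\lambda .
\]
On a bounded set only finitely many terms with $\lambda\in\Lambda_0$ are
nonzero, by Lemma~\ref{count}(ii), and the terms with $\lambda\in\Lambda_1$ are
nonpositive. So $S$ is well defined, with values in $[-\infty,\infty)$. It is
finite on $\R\setminus\Lambda$, where the latter terms vanish.

\begin{proposition}\label{S}
\begin{itemize}
\item[(i)] $\beta H+S$ is subharmonic in $\C$ for all large $\beta$.
\item[(ii)] $S\leq Cp$ in $\C$, and $S(z)\leq m_\lambda\log|z-\lambda|+O(1)$ as
$z\to\lambda$, for each $\lambda\in\Lambda$.
\item[(iii)] $S\geq-Cp$ on $\bigcup_\lambda C_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{blocks}, every finite partial sum $S'$ of $S$ satisfies
\[
\Delta S'\geq-\Bigl(\sum_{\lambda\in\Lambda_1}
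\frac{2m_\lambda|\Im\lambda|}{|x-\lambda|^2}
+\sum_{\lambda\in\Lambda_0(x)}\frac{4m_\lambda}{r_\lambda}\Bigr)dx
\geq-\beta_0\,dx .
\]
Indeed, the first sum is bounded by (b) and the second by
Lemma~\ref{count}(ii). Since $\Delta H\geq dx$, the functions $\beta H+S'$ are
subharmonic for $\beta\geq\beta_0$. On any disk they eventually decrease to
$\beta H+S$, which is therefore subharmonic too.

(ii) The positive terms of $S(z)$ add up to at most
$\log10\sum_{\lambda\in\Lambda_0(z)}m_\lambda\lesssim p(z)$. Both assertions
follow.

(iii) Let $z\in C_\lambda$ and $\rho=p(\lambda)$, so that $p(z)\simeq\rho$ and
$|y|\leq2\rho$. Put $\ell_\lambda=\delta_\lambda$, and
$\ell_\mu=|\lambda-\mu|$ for $\mu\neq\lambda$. Then $|z-\mu|\geq\ell_\mu/2$ for
every $\mu\in\Lambda$.

If $\ell_\mu\leq\rho/2$, which includes $\mu=\lambda$, then
$r_\mu\lesssim\rho$ by \eqref{slow}, and \eqref{low} gives
\[
-s_\mu(z)\leq\log(1+C\rho/\ell_\mu)\lesssim\log(\rho/\ell_\mu).
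\]
The contribution of these points to $-S(z)$ is at most a constant times
$m_\lambda\log(\rho/\delta_\lambda)+N(\lambda,\rho)$, which is $O(\rho)$ by
Lemma~\ref{count}(i) and (a).

The remaining points satisfy $|z-\mu|>\rho/4$. Those in $\Lambda_0$ contribute
only if they belong to $\Lambda_0(z)$. In that case $r_\mu\lesssim\rho$, so
$-s_\mu(z)\leq C$ by \eqref{low}, and their total multiplicity is $O(\rho)$ by
Lemma~\ref{count}(ii). For those in $\Lambda_1$ we have
$|x-\mu|\leq|z-\mu|+2\rho\leq9|z-\mu|$, so Lemma~\ref{blocks}(i) gives
\[
-s_\mu(z)\lesssim\rho\,\frac{|\Im\mu|}{|x-\mu|^2}.
\]
By (b), they also contribute at most $C\rho$.
\end{proof}

\subsection{The interpolating function}
Let $v_\lambda^l$ satisfy \eqref{data}. Fix $\chi\in C_c^\infty(D(0,1))$ equal
to $1$ on $D(0,1/2)$, and define
\[
F(z)=\sum_{\lambda\in\Lambda}\chi\Bigl(\frac{z-\lambda}{\delta_\lambda}\Bigr)
\sum_{l<m_\lambda}v_\lambda^l(z-\lambda)^l .
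\]
The terms have disjoint supports. Near each $\lambda$ the function $F$ is
holomorphic and has the prescribed Taylor coefficients, and $\bar\partial F$ is
supported in $\bigcup_\lambda C_\lambda$. Since
$1/\delta_\lambda\leq e^{Cp(\lambda)}$ by Lemma~\ref{count}(i), it follows from
\eqref{data} and \eqref{slow} that
\[
|F|+|\bar\partial F|\leq e^{Cp}.
\]

Take $\psi=\beta H+S$. By Proposition~\ref{S}(iii) and $H\geq p$, we have
$|\bar\partial F|e^{-\psi}\leq e^{(C-\beta)p}$, with $C$ independent of
$\beta$. Fix $\beta$ so large that $\psi$ is subharmonic and this bound is
square integrable, which is possible by (W1). Theorem~A provides $u$ with
$\bar\partial u=\bar\partial F$ and
\begin{equation}\label{u}
\int_\C\frac{|u|^2e^{-2\psi}}{(1+|z|^2)^2}\,dm<\infty .
\end{equation}
Then $f=F-u$ is entire.

Near $\lambda\in\Lambda$ the function $u=F-f$ is holomorphic, and
$|u|^2|z-\lambda|^{-2m_\lambda}$ is integrable by \eqref{u} and
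Proposition~\ref{S}(ii). Hence $u$ vanishes at $\lambda$ to order at least
$m_\lambda$, that is, $f^{(l)}(\lambda)/l!=v_\lambda^l$ for $l<m_\lambda$.

It remains to check the growth. Since $\psi\leq Cp$ and $|F|\leq e^{Cp}$,
\eqref{u} and (W1) give $\int_\C|f|^2e^{-\gamma p}\,dm<\infty$ for some
$\gamma>0$. By the mean value inequality and \eqref{slow},
\[
|f(z)|^2\leq\frac1\pi\int_{D(z,1)}|f|^2\,dm
\leq e^{Cp(z)}\int_\C|f|^2e^{-\gamma p}\,dm .
\]
Thus $f\in A_p$, and Theorem~\ref{main} is proved. \qed

\end{document}
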